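\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\Zset{\mathbb{Z}}
\newcommand\Ftwo{\mathbb{F}_2}
\newcommand\Uaut{\mathfrak{U}}
\newcommand\Rcal{\mathcal{R}}
\newcommand\lp{\mathsf{l}}
\newcommand\rp{\mathsf{r}}
\newcommand\mo{\bar{1}}
\newcommand\ax[1]{\underline{#1}}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\ord}{ord}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}

\title{A Minimal One-Way Universal Cellular Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The size of a cellular automaton is measured by its number of states
  and its number of neighbours. Ollinger and Richard obtained intrinsic
  universality with 4 states and 3 neighbours. We lower both numbers:
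  the one-way totalistic automaton with states $-1,0,1$ and local rule
  $\max(x+y,0) \bmod 3$ is intrinsically universal, with a one-one
  encoding. Neither number can be lowered further in this result. The
  proof turns collisions of defects in an additive medium into Boolean
  gates, and uses linear algebra to obtain a periodic background that
  leads the defects to these collisions.
\end{abstract}

\section*{Introduction}

A cellular automaton is intrinsically universal when every other
cellular automaton can be found in it after grouping cells into blocks
and rescaling time. How small such an automaton can be is an old
question; we refer to~\cite{Ollinger:2009} for its history and
to~\cite{DMOT} for the underlying notions of simulation.

In dimension one, E.~R.~Banks~\cite{Banks} gave an example with 2 states
and 5 neighbours. With the three nearest neighbours, J.~Albert and
K.~Culik~\cite{AC} used 14 states, N.~Ollinger~\cite{Ollinger:2002} used
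6, and N.~Ollinger and G.~Richard~\cite{OR:2009,OR:2011} used 4. For the
weaker notion of Turing universality, M.~Cook~\cite{Cook} showed that 2
states suffice. One-way automata, which have only two neighbours, can
also be universal~\cite{AC}; for instance, grouping the cells of the
4-state automaton in pairs gives one with 16 states.

In this paper, we determine the exact threshold for two neighbours: it
is 3 states. Our automaton is totalistic, its table has 9 entries
instead of the 64 of~\cite{OR:2009}, and its encoding is one-one, which
that of~\cite{OR:2009} is not. The same proof gives an intrinsically
universal automaton with 2 states and 4 consecutive neighbours.

With so few entries, we do not give each signal its own particle.
Instead, the automaton contains a copy of addition modulo 2, in which
defects move without disturbing the additive dynamics. This phenomenon
is well known for the kinks of rule 18, studied by
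P.~Grassberger~\cite{Grassberger}, E.~Jen~\cite{Jen}, and K.~Eloranta
and E.~Nummelin~\cite{EN}. Two kinks of rule 18 annihilate when they
meet. Our defects survive the meeting and flip one bit of the medium,
and all our gates come from this event. We describe the medium by
polynomials, as O.~Martin, A.~Odlyzko and S.~Wolfram~\cite{MOW} do, and
we follow~\cite{OR:2009} in treating collisions first and their assembly
afterwards.

Section~\ref{sec:def} fixes the definitions and reduces universality to
periodic Boolean circuits. Section~\ref{sec:aut} presents the automaton
and its collisions. Section~\ref{sec:place} places the gates of a
circuit in space-time, and section~\ref{sec:univ} constructs the
background, completes the simulation and proves optimality.

\section{Cellular automata, simulation and circuits}
\label{sec:def}

All automata are one-dimensional. A \emph{cellular automaton} has a
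finite set of states $S$, a finite neighbourhood
$\{a_1,\dots,a_k\}\subset\Zset$ and a local rule $f:S^k\to S$. Its global
map on $S^\Zset$ is $F(c)_i=f(c_{i+a_1},\dots,c_{i+a_k})$. It is
\emph{one-way} if $F(c)_i=f(c_{i-1},c_i)$. We write $\sigma$ for the
shift.

\begin{defn}
  An automaton $F$ on $S^\Zset$ \emph{simulates} an automaton $G$ on
  $Q^\Zset$ if there are integers $m,m',t,t'\geq1$ and $d$, and a map
  $e$ from a subset of $S^m$ onto $Q^{m'}$, applied to configurations
  block by block, such that
  $\sigma^d F^t(e^{-1}(c))\subset e^{-1}(G^{t'}(c))$ for all
  $c\in Q^\Zset$. The simulation is \emph{one-one} if $e$ is injective.
  An automaton that simulates all automata is \emph{intrinsically
  universal}.
\end{defn}

We shall prove universality with one-one simulations, and the lower
bound for arbitrary ones.

One-way diagrams are best seen in symmetric coordinates. Cell $i$ at
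time $t$ is the \emph{site} $(i,j)$ with $j=t-i$. Its \emph{time} is
$i+j$ and its \emph{column} is $i-j$. Put $\lp=(-1,0)$ and $\rp=(0,-1)$.
The \emph{left} and \emph{right parents} of a site $s$ are $s+\lp$ and
$s+\rp$; they lie one step earlier, in the two adjacent columns.

A \emph{circuit} assigns to each site one of the Boolean functions
\[
  0,\quad u,\quad v,\quad u\wedge v,\quad u\vee v,\quad
  u\wedge\neg v,\quad \neg u\wedge v,
\]
in a way that is invariant under $(W_0,-W_0)$ and $(T_0,T_0)$ for some
$W_0,T_0\geq2$. Given bits on the sites of time $0$, each later site
applies its function to the bit $u$ of its left parent and the bit $v$
of its right parent. The result is a \emph{run}. The next lemma is the
classical reduction to planar circuits, with the crossover
of~\cite{McColl}.

\begin{lem}\label{lem:circuit}
  For every automaton $G$ on $Q^\Zset$, there are a circuit and an
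  injective block code $\gamma:Q\to\{0,1\}^{W_0}$ such that the run
  starting from $\gamma(c)$ shows $\gamma(G(c))$, in the same columns,
  at time $2T_0$.
\end{lem}

\begin{proof}
  Represent a state by $|Q|$ bits, exactly one of which is $1$. Each bit
  of $G(c)_i$ is then a possibly empty disjunction of conjunctions of
  bits of nearby cells.

  Regard a row of a run as an ordered list of bits held by some of the
  sites, the other sites computing $0$. The functions $u$ and $v$ pass a
  bit to either child of its site, or to both. Given enough free sites,
  bits can thus be copied, dropped, or moved in any way that preserves
  their order. Two consecutive bits can be combined by any function of
  the list. From $u,v$ we obtain successively $(u,\,u\wedge v,\,v)$,
  then $(u\wedge\neg v,\,\neg u\wedge v)$, then $u\oplus v$. Hence we can
  exchange two consecutive bits, through $(u,\,u\oplus v,\,v)$.

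  A finite sequence of these operations, performed simultaneously for
  all cells, brings to each cell copies of the bits it needs, evaluates
  its formulas, drops the other bits and moves the results to the
  initial columns. Only boundedly many bits per cell are present at any
  time, so a large $W_0$ leaves enough room.
\end{proof}

\section{The automaton and its collisions}
\label{sec:aut}

The automaton $\Uaut$ is one-way, has states $\{-1,0,1\}$, and its local
rule is
\[
  f(x,y)=
  \begin{cases}
    1 & \text{if } x+y=1,\\
    -1 & \text{if } x+y=2,\\
    0 & \text{if } x+y\leq0.
  \end{cases}
\]
We denote its global map by $U$. In this section we pass from cells to
labelled particles, then to packets of particles, and obtain a
sufficient condition for a diagram of packets to describe an orbit of
$U$.

A \emph{row} is a map $c:\Zset\to\Zset\cup\{\circ\}$. Position $i$ is
empty if $c_i=\circ$; otherwise it holds a \emph{particle} with
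\emph{label} $c_i$. Rows evolve by $K(c)_i=c_{i-1}*c_i$, where
\[
  \circ*a=a*\circ=a,\qquad k*k=k*(k+1)=\circ,\qquad k*(k+2)=k+1
\]
for $a\in\Zset\cup\{\circ\}$ and $k\in\Zset$. Other products are not
defined. The last case is called a \emph{birth}. In the absence of
births, the occupied positions evolve by addition modulo 2, and each
particle inherits the label of its unique occupied parent. Labels that
are nondecreasing from left to right remain so. The rule is also
unchanged if we reflect space and negate the labels; we call this
\emph{mirror symmetry}.

A row is \emph{admissible} if it has infinitely many particles in both
directions and the label increases by $0$, $1$ or $2$ from each particle
to the next. Each unit of increase is a defect in the sense of the
introduction. Let $\enc(c)$ be the configuration with state $1$ in cells
$6i-c_i$ and $6i-c_i+1$ for each occupied position $i$, and state $0$
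elsewhere.

\begin{figure}[htbp]
  \[
  \begin{array}{c|c|c|c|c}
    t & d=6 & d=5 & d=4 & d\geq10\\ \hline
    0 & 100001 & 10001 & 1001 & 10\cdots01\\
    1 & \ax\mo10001\ax\mo & \ax\mo1001\ax\mo & \ax\mo101\ax\mo
      & \ax\mo10\cdots01\ax\mo\\
    2 & 010010 & 01010 & 0110 & 010\cdots010\\
    3 & \ax{0}11011\ax{0} & \ax{0}1111\ax{0} & \ax{0}1\mo1\ax{0}
      & \ax{0}110\cdots011\ax{0}\\
    4 & 1\mo11\mo1 & 1\mo\mo\mo1 & 1001 & 1\mo10\cdots01\mo1\\
    5 & \ax\mo00\mo00\ax\mo & \ax\mo0000\ax\mo & \ax\mo101\ax\mo
      & \ax\mo0010\cdots0100\ax\mo\\
    6 & 000000 & 00000 & 0110 & 00110\cdots01100
  \end{array}
  \]
  \caption{Six steps of $\Uaut$ between two particles ($\mo$ stands for
    $-1$; cells on the axes are underlined)}
  \label{fig:strips}
\end{figure}

\begin{lem}\label{lem:particles}
  If $c$ is admissible, then $U^6(\enc(c))=\enc(K(c))$.
\end{lem}

\begin{proof}
  The \emph{axis} of a particle is the column between its two cells.
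  Consecutive particles at positions $i<i'$ with labels $k,k'$ have
  $d=6(i'-i)-(k'-k)$ cells between their axes. So $d\in\{6,5,4\}$ if
  $i'=i+1$, and $d\geq10$ otherwise. Fig.~\ref{fig:strips} gives the
  strip between the axes in each case. In all four cases, the cells next
  to an axis hold $1,0,1$ at times $0,2,4$. This yields the values
  $\mo,0,\mo$ shown on the axes, so the strips fit together into the
  diagram of $\enc(c)$.

  At time $6$, the strips with $d=6$ and $d=5$ are empty. The strip with
  $d=4$ holds a pair of ones starting at cell $6(i+1)-(k+1)$. A strip
  with $d\geq10$ holds pairs starting at $6(i+1)-k$ and at $6i'-k'$.
  This is $\enc(K(c))$.
\end{proof}

From now on we work with $K$. A finite set of positions is written as a
Laurent polynomial in $z$ over $\Ftwo$, so a step without births is a
multiplication by $1+z$. A \emph{packet} is such a polynomial with
exponents in $[-D,D]$. Here $D$ is a constant, and $n$ will denote a
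power of two that is sufficiently large in terms of $D$. The lowest and
highest exponents of $p\neq0$ are $\ord p$ and $\deg p$.

The \emph{collision} of a packet $p$ labelled $k$ with a packet $q$
labelled $k'$ consists of $n$ steps of $K$, starting from particles
labelled $k$ on $p$ and particles labelled $k'$ on $z^nq$. Its
\emph{outcome} is the part of the last row lying in $[n/2,3n/2)$,
translated by $-n$. If $k'-k\in\{0,1\}$, there is no birth. The last row
is then $(p+z^nq)(1+z^n)$, so the outcome occupies $p+q$. We need a
condition under which both labels reach the outcome.

Call $(p,q)$ \emph{separated} if $p=b+p_1$ and $q=b+q_1$, where, for
some power of two $e\leq2D$:
\begin{itemize}
\item $b$ is a possibly empty sum of terms $z^{-e'}+z^{e'}$, the $e'$
  being powers of two with $e'\geq e$;
\item $p_1$ and $q_1$ are nonzero, their exponents lie in $(-e,e)$,
  $\ord p_1\neq\ord q_1$ and $\deg p_1\neq\deg q_1$.
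\end{itemize}

\begin{lem}\label{lem:separated}
  If $(p,q)$ is separated, both labels occur in the outcome of the
  collision of $p$ labelled $k$ with $q$ labelled $k+1$.
\end{lem}

\begin{proof}
  Suppose first that $b=0$. We show that the leftmost particle of the
  outcome has label $k$; mirror symmetry then gives label $k+1$ for the
  rightmost one. No particle labelled $k+1$ ever lies to the left of
  $i=n+\ord q$, which settles the case $\ord p<\ord q$. If
  $\ord q<\ord p$, the particle in question is at position $i$. If its
  label were $k+1$, all its ancestors would be at position $i$, which
  would thus be occupied at all times. But at time $i-\deg p$, which is
  less than $n$, each of the two packets contributes $1$ to this
  position, so it is empty.

  In general, consider the steps up to time $n-2e$. The contributions of
  $p_1$ and $q_1$ have not yet reached column $n$. Those of the two
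  copies of $b$ are mirror images in this column, so they cancel on it.
  The column is therefore empty, and no line of descent crosses it: the
  particles on its left have label $k$ and those on its right have label
  $k+1$. Since $z^{-e'}+z^{e'}=z^{-e'}(1+z)^{2e'}$, we can write
  $b=(1+z)^{2e}b'$ with $b'$ a packet. At time $n-2e$, the two copies of
  $b$ contribute $b'(1+z^{2n})$, which is too far away to influence the
  outcome. Hence the outcome, with its labels, is that of $(p_1,q_1)$.
\end{proof}

When the labels differ by two, a collision can compute a conjunction.

\begin{figure}[htbp]
  \centering
  \begin{tabular}{c|c|c|c|c}
    time & $(u,v)=(0,0)$ & $(1,0)$ & $(0,1)$ & $(1,1)$\\ \hline
    $n-4$ & \texttt{..L...R...R} & \texttt{L.L.L.R...R}
          & \texttt{..L..RR..RR} & \texttt{L.L.LRR..RR}\\
    $n-3$ & \texttt{..LL..RR..R} & \texttt{LLLLLLRR..R}
          & \texttt{..LL.R.R.R.} & \texttt{LLLLLM.R.R.}\\
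    $n-2$ & \texttt{L.L.L.R.R.R} & \texttt{......M.R.R}
          & \texttt{L.L.LRRRRRR} & \texttt{......MRRRR}\\
    $n-1$ & \texttt{LLLLLLRRRRR} & \texttt{......MMRRR}
          & \texttt{LLLLLM.....} & \texttt{......M....}\\
    $n$   & \texttt{......M....} & \texttt{......M....}
          & \texttt{......M....} & \texttt{......MM...}
  \end{tabular}
  \caption{The gate, on positions $n-6$ to $n+4$ (\texttt{L},
    \texttt{M}, \texttt{R} are the labels $k$, $k+1$, $k+2$)}
  \label{fig:gate}
\end{figure}

\begin{lem}\label{lem:gate}
  Let $(\alpha,\beta)\in\{(2,1),(1,2)\}$, $u,v\in\Ftwo$ and
  $\kappa\in\Zset$. The collision of $z^\kappa(1+uz^\alpha)$ labelled
  $k$ with $z^\kappa(1+vz^{-\beta})$ labelled $k+2$ has outcome
  $z^\kappa(1+uvz^{\alpha-\beta})$, entirely labelled $k+1$.
\end{lem}

\begin{proof}
  By translation and mirror symmetry, we may take $\kappa=0$ and
  $(\alpha,\beta)=(2,1)$. The packets do not interact up to time $n-4$,
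  when each has been multiplied by
  $(1+z)^{n-4}=1+z^4+\dots+z^{n-4}$. The last four steps are shown in
  Fig.~\ref{fig:gate}. Outside the positions shown, the evolution is
  additive and contributes nothing to the outcome.
\end{proof}

We now assemble collisions. A \emph{field} is a map $\Phi$ from sites to
packets. Its \emph{source} at $s$ is
\[
  \partial\Phi(s)=\Phi(s)+\Phi(s+\lp)+\Phi(s+\rp).
\]
Let $\Gamma\subset(8\Zset)^2$ be a set of sites, called \emph{gates},
whose columns form a bi-infinite sequence
$\dots<c_{-1}<c_0<c_1<\cdots$. These columns are the \emph{lines}. A
\emph{guard} is a site in a column adjacent to a line that is not a
parent of a gate. The field is \emph{valid} after time $t_0$ if the
following holds for every site $s$ of time greater than $t_0$.
\begin{itemize}
\item[(V1)] If $s$ is not a gate, then $\partial\Phi(s)=0$.
\item[(V2)] If $s$ is a gate, then $\Phi(s+\lp+\rp)=0$, and
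  $\Phi(s+\lp)$, $\Phi(s+\rp)$, $\Phi(s)$ are the two packets and the
  outcome of a collision of lemma~\ref{lem:gate}.
\item[(V3)] If $s$ is a guard, then $(\Phi(s+\lp),\Phi(s+\rp))$ is
  separated.
\end{itemize}
Informally, two defects run along each line, one on each side, and they
meet exactly at the gates.

Put $\nu(c_\ell)=2\ell+1$, and $\nu(c)=2\ell$ for
$c_{\ell-1}<c<c_\ell$. A site $s$ in column $c$ gets two labels:
\[
  (\lambda(s),\rho(s))=
  \begin{cases}
    (\nu(c-1),\nu(c+1)) & \text{if $s$ is a guard},\\
    (\nu(c),\nu(c)) & \text{otherwise}.
  \end{cases}
\]
Let $C_t$ be the row that contains, for each site $s=(i,j)$ of time $t$,
the particles $z^{2ni}\Phi(s)$ labelled $\lambda(s)$ and the particles
$z^{2ni+n}\Phi(s)$ labelled $\rho(s)$.

\begin{prop}\label{prop:valid}
  If $\Phi$ is valid after time $t_0$, then for all $t\geq t_0$ we have
  $K^{2n}(C_t)=C_{t+1}$, and all rows of this evolution are admissible.
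  Consequently $U^{12n}(\enc(C_t))=\enc(C_{t+1})$.
\end{prop}

\begin{proof}
  The row $C_t$ has one packet at each multiple of $n$. These packets do
  not interact during the first $n-2D-2$ steps. The remaining $2D+2$
  steps up to time $n$ are too few for any position to be influenced by
  more than two consecutive packets. So the row at time $n$ consists of
  the outcomes of the collisions of consecutive packets.

  The two copies of a packet have labels differing by at most one, and
  their outcome is empty. The other collisions correspond to the sites
  $s=(i,j)$ of time $t+1$: the packet $\Phi(s+\lp)$ labelled
  $\rho(s+\lp)$ meets $\Phi(s+\rp)$ labelled $\lambda(s+\rp)$ near
  position $2ni$. We claim that the outcome occupies $\Phi(s)$ and, if it
  is not empty, has leftmost label $\lambda(s)$ and rightmost label
  $\rho(s)$. Let $c$ be the column of $s$.
  \begin{itemize}
  \item If $s$ is a gate, the incoming labels are $\nu(c)\mp1$ and
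    lemma~\ref{lem:gate} applies.
  \item If $s$ is a guard, they are the consecutive integers $\nu(c-1)$
    and $\nu(c+1)$, and lemma~\ref{lem:separated} applies.
  \item If $s$ is a parent of a gate, the packet coming from the line is
    zero by (V2), and the other one has label $\nu(c)$.
  \item In every other case, both incoming labels are $\nu(c)$.
  \end{itemize}
  Together with (V1), this proves the claim.

  During the next $n$ steps, the outcomes evolve independently and
  without births, and each becomes two copies of itself. It remains to
  check their labels. Let a nonempty outcome $p$ evolve alone forever.
  Position $\ord p$ is always occupied, with label $\lambda(s)$. Suppose
  that position $i$ is occupied infinitely often, and eventually only
  with this label. Whenever it is occupied, position $i+1$ either
  becomes empty or is filled with the label of $i$. Hence $i+1$ has the
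  same property. By induction, the left copy is entirely labelled
  $\lambda(s)$ when $n$ is large. The bound on $n$ depends only on $D$,
  since there are finitely many labelled outcomes up to a translation of
  the labels. By mirror symmetry, the right copy is entirely labelled
  $\rho(s)$. Thus $K^{2n}(C_t)=C_{t+1}$.

  By (V1)--(V3), a site of column $c_\ell-1$ and time greater than $t_0$
  has a nonzero packet, and so does its left parent. Both have
  $\lambda=2\ell$, so every even label occurs in $C_{t+1}$. All births
  above produce odd labels, so every even label also occurs in all the
  preceding rows. Labels are nondecreasing, hence these rows are
  admissible. The last assertion follows from lemma~\ref{lem:particles}.
\end{proof}

\section{Placement of the gates}
\label{sec:place}

Fix a circuit. We want a valid field that carries its runs. Condition
(V2) prescribes the field near each gate, while (V3) asks it to be
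nondegenerate elsewhere along the lines. In this section we choose the
gates so that these requirements are linearly independent.

\paragraph{The skeleton.}
The \emph{triangle} of size $m$ with \emph{apex} $P$ is the set of real
points $P+(i,j)$ with $i\geq0$, $j\geq0$, $i+j\leq m$. Its \emph{right
corner} is $P+(m,0)$ and its \emph{left corner} is $P+(0,m)$. The
\emph{moves} $R_m$ and $L_m$ go from the apex to these corners.

We put the site $(I,J)$ of the circuit at the point $I(13,2)+J(2,13)$,
called a \emph{node}. Each node is joined to its two children by the
\emph{wires} of Table~\ref{tab:wires}, each made of five moves. Every
move uses one triangle, and the two wires share their first triangle.
The inner points of a wire are \emph{relays}, and the unused corners are
\emph{leaves}. Nodes, relays and leaves are the \emph{vertices}. The
\emph{last relays} of a node $B$ are $B-(1,0)$ and $B-(0,4)$.

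\begin{table}[htbp]
  \[
  \begin{array}{l|ccccc|ccccc}
    & \multicolumn{5}{c|}{\text{right wire from $A$ to $B$}}
    & \multicolumn{5}{c}{\text{left wire from $A$ to $B$}}\\ \hline
    \text{move} & R_8&L_1&L_1&R_4&R_1 & L_8&R_1&R_1&L_1&L_4\\
    \text{column reached} & 8&7&6&10&11 & -8&-7&-6&-7&-11\\
    \text{column of the leaf} & &9&8&2&9 & &-9&-8&-5&-3\\
    \text{index added} & B^+&B^-&&& & B^-&B^+&&&\\
    \text{index removed} & &&A^+&A^-& & &&A^-&A^+&\\
    \text{channel} & 0&-1&1&2&1 & 0&1&-1&-3&-2
  \end{array}
  \]
  \caption{The two wires leaving a node $A$ (columns are relative to
    $A$; channels are used in section~\ref{sec:univ})}
  \label{tab:wires}
\end{table}

Nodes of equal time are $22$ columns apart, and the triangles of a wire
occupy successive time intervals. The columns in the table therefore
show that \emph{two triangles can only meet in a common vertex}.

\paragraph{Periods.}
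In $\Ftwo[x]$, put $y=1+x$ and $w=xy$. Let $T=15T_0$. For a power of two
$M$, consider the finite ring
\[
  \Rcal_M=\Ftwo[x]/(w^{TM}+1),
\]
in which $x$ and $y$ are units. For a site $(i,j)$ put
$\mu(i,j)=x^{-i}y^{-j}$. Since $x+y=1$, we have
\begin{equation}\label{eq:mu}
  \mu(s)=\mu(s+\lp)+\mu(s+\rp).
\end{equation}
Choose a positive multiple $W$ of $11W_0$ with $(y/x)^W=1$ in $\Rcal_1$,
and let $\Lambda$ be the lattice generated by $(T,T)$ and $(W,-W)$. The
skeleton and the functions at its nodes are $\Lambda$-periodic. With
values in $\Rcal_M$, the map $\mu$ is $M\Lambda$-periodic.

\paragraph{Addresses.}
Take two \emph{indices} $A^+,A^-$ for each class of nodes $A$ modulo
$\Lambda$, and two further indices $\star^+,\star^-$. Number all indices
from $1$ to $H$. Each vertex gets a set of indices, its \emph{address}.
A node $A$ has address $\{A^+,A^-\}$. Along a wire, indices are added and
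removed as in Table~\ref{tab:wires}. A leaf has the address of the apex
of its triangle, with $\star^+$ added if it is a right corner and
$\star^-$ added if it is a left corner.

Since $W_0,T_0\geq2$, the two ends of a wire are in different classes,
and this unordered pair of classes determines the wire modulo $\Lambda$.
It follows that \emph{an address determines its vertex modulo $\Lambda$,
except that a node shares its address with its two last relays}. In
particular, the leaves of these two relays are distinguished by
$\star^+$ and $\star^-$. Also, a move that changes the address is
determined modulo $\Lambda$ by the unordered pair of addresses it joins.

For a vertex $P$ and an index $h$, put $o_h(P)=\lp$ if $h$ is a
$+$~index in the address of $P$ or a $-$~index outside it, and
$o_h(P)=\rp$ otherwise. A move that ends at a node changes none of these
\emph{digits}. Every other move, including a move to a leaf, changes
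exactly one: from $\rp$ to $\lp$ if it goes to a right corner, and from
$\lp$ to $\rp$ if it goes to a left corner.

\paragraph{Gates.}
Let $\Delta=64^{H+1}$ and $N=64^{H+2}$. Each vertex $P$ has a gate
\begin{equation}\label{eq:gate}
  g(P)=\sum_{h=1}^H64^h\,o_h(P)+\Delta\,(-2,-2)+NP.
\end{equation}
If $P$ is not a node, let $h(P)$ be the index changed by the move that
ends at $P$. Then $P$ has a second gate $g'(P)$, given by the same
formula with $o_{h(P)}(P)$ replaced by $\lp+\rp$. These gates are
\emph{active}. Each active gate has three \emph{dummies}, obtained by
replacing the digit $(-2,-2)$ with the other elements of
\[
  \Omega=\{(-2,-2),\,(-3,-3),\,(0,-3),\,(-3,0)\}.
\]
The set $\Gamma$ of active gates and dummies is $N\Lambda$-periodic and
lies in $(64\Zset)^2$. The \emph{cluster} of a gate $g$ is $g+\Theta$,
where $\Theta=\{0,\lp,\rp,2\lp,\lp+\rp,2\rp\}$.

\begin{prop}\label{prop:indep}
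  Let $Z\subset\Rcal_N$ be the $\Ftwo$-span of the $\mu(s)$, for $s$ in
  the clusters.
  \begin{itemize}
  \item[(a)] The elements $\mu(g+2\lp)$, $\mu(g+\lp+\rp)$,
    $\mu(g+2\rp)$, for $g\in\Gamma/N\Lambda$, are linearly independent.
  \item[(b)] If $s$ is at most two columns away from a line and
    $\mu(s)\in Z$, then $s$ is in a cluster.
  \end{itemize}
\end{prop}

\begin{proof}
  \emph{Step 1: reading digits.} Let $\Pi$ be the space of polynomials
  of degree less than $64$. Since $a(x)^{64}=a(x^{64})$, the map
  $p\otimes a\mapsto p\,a^{64}$ identifies $\Pi\otimes\Rcal_M$ with
  $\Rcal_{64M}$. Let $E\subset\Pi$ be a space of polynomials of degree
  at most $6$, and let $E'$ be a subspace of $\Rcal_M$. We claim that if
  $\mu(s)\in E\otimes E'$, then
  \[
    s=-(i,j)+64s'\quad\text{with}\quad i,j\geq0,\quad
    x^iy^j\in E,\quad\mu(s')\in E'.
  \]
  Indeed, write $s$ in this form with $0\leq i,j<64$. The exponents of
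  $x$ in $x^iy^j$ lie in $[i,i+63]$ and include $i$. So, in the basis
  $1,x,\dots,x^{63}$ of $\Pi$, the coordinate of $\mu(s)$ on $x^i$ is
  $\mu(s')\neq0$. Hence $i\leq6$. The basis of powers of $y$ gives
  $j\leq6$. Thus $\mu(s)$ is the nonzero pure tensor
  $x^iy^j\otimes\mu(s')$, and the claim follows.

  \emph{Step 2: two small spaces.} Call $x^iy^j$, with $i,j\geq0$, a
  monomial. The span $V$ of $\mu(\Theta)$ is the space of polynomials of
  degree at most $2$. It has bases $x,y,xy$ and $x^2,xy,y^2$, and its
  monomials are exactly the elements of $\mu(\Theta)$.

  The span $V'$ of $\mu(\Omega)$ has basis $x^2y^2,x^3y^3,y^3,x^3$, and
  contains no other monomial. To see this, note that these four
  polynomials take the value $1$ at a root of $x^2+x+1$, where no
  monomial vanishes. So only sums of three of them need checking. The
  two sums that contain $x^3+y^3$ are nonconstant and vanish neither at
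  $0$ nor at $1$. The other two are $x^2(1+x^3+x^4)$ and
  $y^2(1+y^3+y^4)$. None is a monomial.

  \emph{Step 3: proof of (a).} For
  $o\in\{\lp,\rp,\lp+\rp\}^H$, let $Z_o\subset\Rcal_1$ be spanned by the
  $\mu(P)$ such that the vertex $P$ has an active gate with digits $o$.
  Iterating the identification of step 1, formula~\eqref{eq:gate} gives
  \begin{equation}\label{eq:Z}
    Z=\bigoplus_o\;V\otimes\mu(o_1)\otimes\dots\otimes\mu(o_H)
    \otimes V'\otimes Z_o .
  \end{equation}
  The sum is direct because $x,y,xy$ are independent. By the properties
  of addresses, a string $o$ that is used belongs to a single class of
  vertices $P$, unless it is the string of a node $B$. In the first
  case, $Z_o=\{0,\mu(P)\}$. In the second case, it belongs to three
  classes, and
  \[
    Z_o=\mu(B)\cdot\langle1,\,x,\,y^4\rangle
  \]
  has dimension $3$. The elements listed in (a) thus form a basis
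  of~\eqref{eq:Z}.

  \emph{Step 4: proof of (b).} Let $s$ be at most two columns away from
  a gate, with digits $o$ and vertex $P$, and suppose that
  $\mu(s)\in Z$. By steps 1 and 2,
  \[
    s=e_0+\sum_{h=1}^H64^he_h+\Delta d+NP',\qquad
    e_0,\dots,e_H\in\Theta,\quad d\in\Omega,\quad P'\in\Zset^2.
  \]
  All elements of $\Theta\cup\Omega$ have columns in $[-3,3]$. Comparing
  columns in base $64$, we find that $e_h$ has the column of $o_h$ for
  each $h\geq1$, and that $P'=P-(t,t)$ for some $t\in\Zset$. Thus
  $\mu(P')=w^t\mu(P)$. The only two elements of $\Theta$ in the same
  column are $0$ and $\lp+\rp$, which leaves two cases.

  Suppose first that $e_h=o_h$ for all $h\geq1$. Then
  $w^t\mu(P)\in Z_o$ by~\eqref{eq:Z}. We show that $T$ divides $t$,
  using the basis $w^k,\,w^kx$ $(0\leq k<T)$ of $\Rcal_1$. This is clear
  if $Z_o=\{0,\mu(P)\}$. Otherwise, one of $w^t$, $w^tx$, $w^ty^4$ lies
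  in $\langle1,x,y^4\rangle$. Since $y^4=1+w+w^2+x$, the elements of this
  space are
  \[
    \varepsilon x+a,\qquad \varepsilon\in\Ftwo,\quad
    a\in\{0,\;1,\;w+w^2,\;1+w+w^2\}.
  \]
  For $w^t$, this list forces $w^t=1$. For $w^tx$ and $w^ty^4$, the
  coefficient of $x$ does. Hence $P'\in P+\Lambda$, so $s-e_0$ is a gate
  and $s$ is in its cluster.

  Suppose now that $o_h=\lp+\rp$ and $e_h=0$ for one $h$, the other
  digits being equal. Replacing $o_h$ by $\lp$ and by $\rp$ gives the
  strings $o'$ and $o''$ of the two ends of a move. As $\mu(0)=x+y$,
  formula~\eqref{eq:Z} puts $\mu(P')$ in $Z_{o'}\cap Z_{o''}$. We show
  that this intersection is zero, which is a contradiction. If neither
  string is that of a node, both spaces have dimension $1$, and the
  ratio of their generators is $x^m$ or $y^m$ with $1\leq m\leq8$, which
  is not $1$. If one string is that of a node $B$, the other space has
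  dimension $1$. By Table~\ref{tab:wires}, its generator is $\mu(B)$
  times one of
  \[
    x^{-8},\quad y^{-8},\quad x^5,\quad y^5,\quad x/y,\quad y^4/x^4 .
  \]
  None of these fractions is a polynomial of degree at most $4$. This
  remains true in $\Rcal_1$, because clearing denominators only involves
  degrees at most $12<2T$.
\end{proof}

\section{Simulation of arbitrary automata}
\label{sec:univ}

We keep the circuit and the gates of section~\ref{sec:place}, and fix a
run. The gates $g(A)$ of the nodes of time $0$ have a common time $t_0$.
Our field will be a sum $\Phi_1+\Phi_2+\Phi_3$. The first term carries
the run. The other two are periodic and do not depend on the run:
$\Phi_2$ supplies the constant terms of the gates, and $\Phi_3$ keeps the
defects apart between gates.

\paragraph{Signals.}
For a power of two $m$, let $S(s,m)$ be the field equal to $1$ on the
sites $s+(i,j)$ with $i,j\geq0$, $i+j<m$ and $\binom{i+j}{i}$ odd, and
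to $0$ elsewhere. This is Pascal's triangle modulo $2$. Its two sides
and its last row consist of ones, and its sources are at $s$, $s+(m,0)$
and $s+(0,m)$. The \emph{signal} of a triangle of the skeleton, with apex
$P$ and size $m$, is the field
\[
  S(g(P),mN)+\sum_{P'}S\bigl(g'(P'),64^{h(P')}\bigr),
\]
where $P'$ ranges over those of its two corners that are not nodes.

\begin{lem}\label{lem:signal}
  Let $g\in\Gamma$. The signal of a triangle with apex $P$ vanishes at
  $g+\lp+\rp$. Its values at $g+\lp$, $g+\rp$, $g$ are $(0,0,1)$ if
  $g=g(P)$, $(1,0,0)$ if $g$ is an active gate of the right corner,
  $(0,1,0)$ if $g$ is an active gate of the left corner, and $(0,0,0)$
  otherwise.
\end{lem}

\begin{proof}
  The first assertion holds because gates have even coordinates and
  $\binom{i+j}{i}$ is even when $i$ and $j$ are odd. The values at
  $g(P)$, and at the gate of a corner that is a node, are immediate. Let
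  $P'$ be a right corner that is not a node, and put $\delta=64^{h(P')}$.
  The move to $P'$ changes one digit from $\rp$ to $\lp$, so
  \[
    g'(P')=g(P)+(mN-\delta,0),\qquad g(P')=g(P)+(mN-\delta,\delta).
  \]
  Adding $S(g'(P'),\delta)$ removes the sub-triangle of size $\delta$ at
  the right corner of $S(g(P),mN)$. At both gates, the signal has value
  $0$ and source $1$. Their left parents lie on the side and on the last
  row of the large triangle, outside the removed part, so they have
  value $1$. The right parents therefore have value $0$. Left corners are
  symmetric.

  Now consider the other gates. The gate $g'(P)$, if it exists, is
  earlier than the whole signal. A vertex that is not a vertex of the
  triangle violates one of its three inequalities by at least $1$. After
  scaling by $N$, the active gates and dummies of this vertex are far
  from the signal. Only the dummies at the three vertices of the
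  triangle remain. They are displaced from their active gates by
  $\Delta(-1,-1)$, $\Delta(2,-1)$ and $\Delta(-1,2)$. Seen from its
  vertices, the triangle lies in the sectors
  \[
    \{i\geq0,\ j\geq0\},\qquad\{j\geq0,\ i+j\leq0\},\qquad
    \{i\geq0,\ i+j\leq0\}.
  \]
  Each displacement violates an inequality of each sector by at least
  $\Delta$, whereas the digits $o_h$ of a gate contribute less than
  $\Delta/30$ to $i$, $j$ and $i+j$. So the signal vanishes at the
  dummies and at their parents.
\end{proof}

We give each active gate parameters $\kappa,\alpha,\beta$ as in
lemma~\ref{lem:gate}, and two bits $\varepsilon,\eta$. Powers of $z$
serve as \emph{channels}. The gate is meant to receive a bit $u'$ from
the left on channel $\kappa+\alpha$ and a bit $v'$ from the right on
channel $\kappa-\beta$, a missing input being $0$. On channel
$\kappa+\alpha-\beta$ it emits
\begin{equation}\label{eq:out}
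  (u'+\varepsilon)(v'+\eta)+\varepsilon\eta .
\end{equation}

The channel of each triangle is given in Table~\ref{tab:wires}. At a
node we take $\kappa=-1$ and $(\alpha,\beta)=(2,1)$, so that it receives
on channels $1$ and $-2$ and emits on channel $0$. The gate $g(P)$ of a
relay lowers the channel by $\beta$ if $P$ is a right corner, and raises
it by $\alpha$ if $P$ is a left corner. The table always asks for a
change of $1$ or $2$ in that direction, so suitable parameters exist.
The gates $g'(P)$ and the gates of the leaves have a single input, and we
choose their parameters to match its channel.

For these last gates we take $\varepsilon=\eta=0$, so they emit nothing.
A relay copies its input if we take $(\varepsilon,\eta)=(0,1)$ at a right
corner and $(1,0)$ at a left corner. We can instead cut its wire by
taking $(0,0)$. At a node, the four choices in~\eqref{eq:out} give
$u'\wedge v'$, $u'\wedge\neg v'$, $\neg u'\wedge v'$ and $u'\vee v'$.
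Cutting incoming wires of a disjunction gives $u'$, $v'$ and $0$. So we
can choose all parameters periodically in such a way that each node
computes its function in the circuit. A dummy gets the parameters of its
active gate.

The run now assigns a bit to every triangle whose apex has time at least
$0$. Let $\Phi_1$ be the sum of the signals of the triangles whose bit
is $1$, each multiplied by $z^\chi$, where $\chi$ is its channel.

\begin{lem}\label{lem:constants}
  There is an $N\Lambda$-periodic field $\Phi_2$, with no source outside
  $\Gamma$, such that at every gate $g$ we have $\Phi_2(g+\lp+\rp)=0$
  and
  \[
    \Phi_2(g+\lp)=z^\kappa(1+\varepsilon z^\alpha),\quad
    \Phi_2(g+\rp)=z^\kappa(1+\eta z^{-\beta}),\quad
    \Phi_2(g)=z^\kappa(1+\varepsilon\eta z^{\alpha-\beta}).
  \]
\end{lem}

\begin{proof}
  The source required at $g$ is the sum of these three packets. It is
  the same for an active gate and for its three dummies. Write finitely
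  supported fields as Laurent polynomials in $X,Y$, the site $(i,j)$
  corresponding to $X^iY^j$. Then $\partial$ is multiplication by
  $1+X+Y$, and
  \[
    1+X^{-1}Y^{-1}+X^2Y^{-1}+X^{-1}Y^2
    =(1+X+Y)\,\frac{1+X+Y+X^2+XY+Y^2}{XY}.
  \]
  Raising this identity to the power $\Delta$ gives a finitely supported
  field whose sources are exactly an active gate and its dummies.
  Multiply it by the required source and sum over all active gates. The
  sum is locally finite and periodic, and it has the required sources.

  For any linear map $\theta$ from $\Rcal_N$ to Laurent polynomials, the
  field $\theta\circ\mu$ is periodic, and has no source
  by~\eqref{eq:mu}. By proposition~\ref{prop:indep}(a), adding such a
  field lets us prescribe the values at $g+2\lp$, $g+\lp+\rp$ and
  $g+2\rp$ for all classes of gates at once. We choose
  $z^\kappa(1+\varepsilon z^\alpha)$, $0$ and
  $z^\kappa(1+\eta z^{-\beta})$. The stated values follow, since the
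  parents of $g$ have no source.
\end{proof}

\begin{lem}\label{lem:background}
  There is an $N\Lambda$-periodic field $\Phi_3$ such that
  $\Phi=\Phi_1+\Phi_2+\Phi_3$ is valid after time $t_0$ for every run.
\end{lem}

\begin{proof}
  The field $\Phi_1+\Phi_2$ satisfies (V1). By lemmas~\ref{lem:signal}
  and~\ref{lem:constants} and formula~\eqref{eq:out}, it satisfies (V2)
  with $u=u'+\varepsilon$ and $v=v'+\eta$, where $u'=v'=0$ at a dummy.

  Choose linear forms $\theta_1,\dots,\theta_a$ on $\Rcal_N$ whose common
  kernel is $Z$. Choose powers of two $e_1<\dots<e_{2a}$ larger than the
  absolute values of all channels and of all exponents in $\Phi_2$. Put
  $\zeta_k=z^{-e_k}+z^{e_k}$ and
  \[
    \Phi_3(s)=\sum_{k=1}^a\theta_k(\mu(s))\,(\zeta_k+\zeta_{a+k}).
  \]
  We can now fix $D=e_{2a}$, and then $n$. The field $\Phi_3$ has no
  source and vanishes on the clusters, so (V1) and (V2) still hold for
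  $\Phi$.

  Let $s$ be a guard. It is not in a cluster, so $\mu(s)\notin Z$ by
  proposition~\ref{prop:indep}(b). Let $k$ be the largest index with
  $\theta_k(\mu(s))=1$. By~\eqref{eq:mu}, the packets of the two parents
  of $s$ contain the same terms $\zeta_{a+k'}$ with $k'>k$. Call their
  sum $b$, and let $p_1,q_1$ be the remainders. Their exponents lie in
  $[-e_{a+k},e_{a+k}]$, and exactly one of them contains $\zeta_{a+k}$.
  The pair is therefore separated, with $e=2e_{a+k}$, provided that
  $p_1$ and $q_1$ are nonzero.

  A parent outside the clusters is at most two columns away from a line.
  By proposition~\ref{prop:indep}(b), its packet contains some $\zeta_j$
  with $j\leq a$, and this term stays in the remainder. A parent in the
  cluster of a gate $g$ is not $g+\lp+\rp$, because the children of that
  site are not guards. By (V1) and (V2), its packet then contains the
  term $z^\kappa$ of this gate, which also stays in the remainder. The
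  same holds when the parent is a gate of time $t_0$, by
  lemmas~\ref{lem:signal} and~\ref{lem:constants}. This proves (V3).
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
  The three-state one-way automaton $\Uaut$ is intrinsically universal,
  with one-one simulations.
\end{thm}

\begin{proof}
  Given an automaton $G$, take the circuit of lemma~\ref{lem:circuit}.
  For a configuration $c$, let $\Phi$ be the field of
  lemma~\ref{lem:background} for the run starting from $\gamma(c)$, and
  put $\Psi(c)=\enc(C_{t_0})$.

  At time $t_0$, the field $\Phi_1$ consists of the bits of $\gamma(c)$,
  placed on channel $0$ at the gates of the nodes. At time $t_0+2TN$, it
  consists in the same way of the bits of $\gamma(G(c))$, in the same
  columns, since all earlier signals have ended. The fields
  $\Phi_2,\Phi_3$ and the labels $\lambda,\rho$ are invariant under
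  $N(T,T)$. By proposition~\ref{prop:valid}, $U^{24nTN}(\Psi(c))$ is
  $\Psi(G(c))$ translated by $12nTN$ cells.

  It remains to see that $\Psi$ is a one-one block encoding. One period
  $N(W,-W)$ contains the code of $m'=W/(11W_0)$ cells of $c$, and some
  number $L$ of lines. It spans $2nNW$ positions of a row, over which
  the labels increase by $2L$. It therefore spans $m=12nNW-2L$ cells of
  $\Uaut$. The labels do not depend on $c$. Each bit of $\gamma(c)$ only
  decides the presence of two given particles, that is, the states of
  four given cells that no other particle uses. Cutting between packets
  every $m$ cells, we see that $\Psi(c)$ is, up to a fixed translation,
  the image of $c$ under an injective block code from $m'$ cells to $m$
  cells.
\end{proof}

The matching lower bound is easy. We include a proof, which uses the
communication argument of~\cite{DRT,GMRT}.

\begin{prop}\label{prop:lower}
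  No one-way automaton with two states is intrinsically universal. No
  automaton with a single neighbour is intrinsically universal.
\end{prop}

\begin{proof}
  Cut a configuration $c$ into a left and a right half. We claim that
  for each of these automata, $F^t(c)_i$ is determined by the right half
  and by a bounded number of bits computed from the left half, the bound
  being independent of $t$ and $i$. This is clear for a single
  neighbour. For the eight affine Boolean rules, for conjunction and for
  disjunction, one bit suffices. Up to reflection and exchange of the
  states, the six other rules are $x\wedge\neg y$ and $\neg(x\wedge y)$.
  For the first, $F(c)$ has no two adjacent ones, and $F$ is a shift on
  such configurations. For the second,
  $F^2(c)_i=c_{i-1}\wedge(c_{i-2}\vee c_i)$; so $F^2(c)$ has no isolated
  one, and $F^2$ is a shift on such configurations. In both cases,
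  $F^t(c)_i$ depends on at most four cells.

  If $F$ simulates $G$, the same property holds for $G$ at times that are
  multiples of $t'$, for a cut between blocks: encode the two halves
  separately and compute the $m$ cells of one block. Now let $G$ act on
  triples of bits by
  $(a,b,d)_i\mapsto(a_{i-1},\,b_{i+1},\,d_i\vee(a_i\oplus b_i))$, and cut
  between cells $-1$ and $0$. If cell $0$ starts in state $(0,0,0)$, its
  third bit at time $t+1$ tells whether $a_{-j}=b_j$ for all
  $1\leq j\leq t$. This requires $t$ bits from the left half, so $F$ does
  not simulate $G$.
\end{proof}

\begin{cor}
  A one-way intrinsically universal automaton with $k$ states exists if
  and only if $k\geq3$. For $k\geq3$, intrinsically universal automata
  with $k$ states exist on every neighbourhood with at least two cells.
  There is also one with two states and four consecutive neighbours.
\end{cor}

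\begin{proof}
  Unused states and neighbours can be added freely, and translating the
  neighbourhood only composes the global map with a shift. On the
  neighbourhood $\{-d,0\}$, the rule $f$ simulates $\Uaut$ when each cell
  is repeated $d$ times. This gives the first two assertions.

  For the last one, let $F(c)_i=1$ exactly when $c_{i-2}=c_{i-1}=1$ or
  $c_{i-3}c_{i-2}c_{i-1}c_i\in\{1000,0001\}$. Encode a particle at
  position $i$ with label $k$ by a single $1$ in cell $3i-k$. In an
  admissible row, consecutive ones are at distance $3$, $2$ or $1$ when
  their particles are adjacent, distance $1$ corresponding to a birth.
  Otherwise they are at distance at least $4$. Hence one step of $F$
  performs one step of $K$. This replaces lemma~\ref{lem:particles}, and
  the proof of theorem~\ref{thm:main} applies with $m=6nNW-2L$.
\end{proof}

\section*{Conclusion}

Three states are necessary and sufficient for intrinsic universality on
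the smallest nontrivial neighbourhood, and the bound is reached by a
totalistic rule with a one-one encoding. The local rule enters the proof
only through Fig.~\ref{fig:strips}, so the argument can be reused for
other automata that contain the labelled particles of
section~\ref{sec:aut}. The only combination of a number of states and a
number of neighbours that this paper does not treat is two states with
three neighbours; in particular, we prove nothing about rule 110. The
blocks of our simulation are very large, and we have not tried to reduce
them.

\end{document}
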